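\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\G{\Gamma}
\def\WW{{\cal W}}
\def\AA{{\cal A}}
\def\BB{{\cal B}}
\def\EE{{\cal E}}
\def\OO{{\cal O}}
\def\fg{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\la{\langle}
\def\ra{\rangle}
\def\ol{\overline}
\def\Hom{{\rm Hom}}
\def\Mat{{\rm Mat}}
\def\qed{\hfill$\square$\medskip}
\def\sect#1{\bigskip\noindent{\bf #1.}}
\def\stat#1{\medskip{\bf #1.}}
\def\pf{\medskip{\it Proof.} }
\def\rf{\par\noindent\hangindent3.5ex\hangafter1 }
\begin{document}

\centerline{\Large Quasifinite modules over Lie algebras of $\WW_\infty$ type}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Let $\AA$ be a nonzero graded left ideal of a matrix algebra over the Weyl type algebra $\WW(\G,n)$. Let $\fg$ be the Lie algebra $\AA$, or its subalgebra of skew elements for a graded anti-involution, or a perfect central extension of one of these. We prove that if $\G\not\cong\Z$, then every quasifinite $\fg$-module comes from the associative structure of $\AA$. If $\G=\Z$, this holds for all uniformly bounded modules, and an arbitrary quasifinite module splits, up to trivial modules, into such an associative part, a highest weight part and a lowest weight part. The classification of the irreducible quasifinite modules follows. The proofs apply to free actions of $\G$ on arbitrary affine algebraic sets, so they also cover the $q$-analogues. As an application, the principal block of uniformly bounded weight $\WW_\infty$-modules has exactly ten indecomposable objects, and its analogue for $n\ge2$ is wild. This corrects a theorem of Su and Xin.

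\smallskip\noindent{\it Mathematics Subject Classification (2020):} 17B10, 17B65, 17B66, 17B68}

\sect{1. Introduction}
We first define the algebras. Throughout, $\F$ is an algebraically closed field of characteristic zero and $X$ is an affine algebraic set over $\F$ with coordinate ring $R$. A torsion-free abelian group $\G\ne0$ acts freely on $X$ by automorphisms, written $x\mapsto x+\b$. Put $f^\b(x)=f(x+\b)$ and form the $\G$-graded associative algebra
$$
\WW=\bigoplus_{\b\in\G}t^\b R,\qquad (t^\b f)(t^\g g)=t^{\b+\g}f^\g g. \eqno(1.1)
$$
In the {\bf Weyl case}, $X=\F^n$, $R=\F[D_1,\dots,D_n]$, and $\G$ is an additive subgroup spanning $\F^n$. Then $\WW$ is the algebra $\WW(\G,n)$ of [S1], and $\WW(\Z,1)$ consists of the differential operators on the circle. If $\Z$ acts on $X=\F^\times$ by the powers of some $q$ which is not a root of unity, one obtains the $q$-analogue of [KR].

Let $\BB=\Mat_N(\WW)$, $N\ge1$. A graded left ideal of $\BB$ has the form $\AA=\bigoplus_\b t^\b J$, where $J$ is a left ideal of $\Mat_N(R)$. Call $x\in X$ {\bf regular} if $J(x)\ne0$, and {\bf singular} otherwise. We assume that every orbit contains a regular point. In the two examples above the orbits are Zariski dense, so this just means $\AA\neq0$. We consider Lie algebras $L$ of two types.

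{\bf Linear type}: $L=\AA$, with the commutator.

{\bf Skew type}: $L=\{a\in\AA\,|\,a^*=-a\}$. Here $*$ is a degree-preserving anti-involution of $\AA$ for which there is an involution $\tau$ of $X$ such that
$$
\begin{array}{c}
(fa)^*=a^*(f\circ\tau),\qquad \tau(x+\b)=\tau x-\b,\\[3pt]
\mbox{each map $x\mapsto\tau x+\b$ has finitely many fixed points,}
\end{array}\eqno(1.2)
$$
for $f\in R$, $a\in\AA$, $\b\in\G$.

Finally, $\fg$ denotes any perfect graded central extension of $[L,L]$ whose kernel lies in degree $0$. The choice $\fg=[L,L]$ is allowed. In the Weyl case, $[L,L]=L$ and (1.2) is automatic (Lemma 2.4). Among the algebras $\fg$ are $\WW_{1+\infty}$, $\WW_\infty$, the algebras $\WW_{\infty,p}$ with $J=(p(D))$ [AFMO, KL], their matrix versions [BKLY], and the orthogonal and symplectic subalgebras of [KWY, BL, GL]. So is the algebra $\WW(\G,n)^{(1)}$ of [SX], for which $N=1$ and $J=(D_1,\dots,D_n)$.

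All modules, submodules and homomorphisms are $\G$-graded. A module $V$ is {\bf quasifinite} if all $\dim V_\g$ are finite, and {\bf uniformly bounded} if these dimensions are bounded. Its graded dual is $V^\vee$. It is {\bf trivial} if $\fg V=0$. For $\G=\Z$, an irreducible module is a {\bf highest (lowest) weight module} if its degrees are bounded above (below). For $x\in X$, the {\bf natural module} of $\BB$ is
$$
M(x)=\bigoplus_{\g\in\G}\F^N\otimes v_\g,\qquad
(t^\b f)(\xi\otimes v_\g)=f(x+\g)\xi\otimes v_{\b+\g}.
$$
We put $\ol M(x)=M(x)/\{v\,|\,\AA v=0\}$. For $\WW(\G,n)^{(1)}$, the subquotients of $M(\a)$ and $M(-\a)^\vee$ are the modules of the {\bf intermediate series} of [SX].

\stat{Theorem 1.1} {\it An irreducible quasifinite $\fg$-module is one of the following:

{\rm(i)} a one-dimensional trivial module;

{\rm(ii)} a module $\ol M(x)$ or, in linear type, $\ol M(x)^\vee$, where $x\in X$;

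{\rm(iii)} if $\G\cong\Z$, a highest or lowest weight module.

\noindent The modules in {\rm(ii)} are irreducible and pairwise nonisomorphic.}
\medskip

The quasifinite highest weight modules over the classical examples are described in [KR, KL, BKLY, KWY, BL, GL], and Lemma 3.8 gives a criterion valid for every $\fg$. Theorem 1.1 was proved by Su for $\WW(\G,n)$ and for $\Mat_N(\WW(\Z,1))$ [S1, S2], and by Su and Xin for $\WW(\G,n)^{(1)}$ [SX]. These results follow the pattern of Mathieu's theorem on the Virasoro algebra [M]. The closest earlier work is the recent paper of Chen, Chen, Liu and Su [CCLS], which proves Theorem 1.1 for $\WW_{\infty,p}$, that is, for the ideals of $\WW(\Z,1)$ in linear type. For general ideals in several variables or of matrices, and in skew type, we know of no earlier classification.

Our main result needs no irreducibility, and no operator is assumed to act semisimply. Call a $\fg$-module {\bf associative} if the action factors through $[L,L]$ and has the following form. In skew type, it is the restriction of an $\AA$-module structure. In linear type, $a$ acts as $\phi_+(a)-\phi_-(a)$, where $\phi_+$ is a representation and $\phi_-$ an antirepresentation of the associative algebra $\AA$, and
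$$
\phi_+(\AA)\phi_-(\AA)=\phi_-(\AA)\phi_+(\AA)=0. \eqno(1.3)
$$
For $\G=\Z$, let $V^\pm$ be the submodule of vectors killed by $\fg_{\pm k}$ for all $k\gg0$.

\stat{Theorem 1.2} {\it Let $V$ be a quasifinite $\fg$-module.

{\rm(i)} If $\G\not\cong\Z$, or if $V$ is uniformly bounded, then $V$ is associative. The associative structure is unique and is respected by all $\fg$-homomorphisms between such modules.

{\rm(ii)} Let $\G=\Z$. Each vector of $V^+$ (of $V^-$) generates a submodule whose degrees are bounded above (below). There is an associative submodule $V^0$ such that the kernel and the cokernel of
$$V^+\oplus V^0\oplus V^-\to V$$
are trivial modules.}
\medskip

Lemma 4.1 describes the associative modules by linear algebra, so part (i) determines the whole category. In part (ii) we do not describe the extensions inside $V^\pm$ or the gluing along trivial modules.

We make this explicit for $\WW(\G,n)^{(1)}$ and, when $n=1$, for its central extension. For $\a\in\F^n$, let ${\cal C}_\a$ be the category of quasifinite modules, uniformly bounded if $\G\cong\Z$, such that $D_i$ acts on $V_\b$ as $\a_i+\b_i$. A module of this kind on which the $D_i$ are merely semisimple is a direct sum of objects of the ${\cal C}_\a$.

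\stat{Theorem 1.3} {\it {\rm(i)} If $\a\notin\G$, then every object of ${\cal C}_\a$ is a direct sum of copies of $M(\a)$ and $M(-\a)^\vee$.

{\rm(ii)} If $\a\in\G$, then ${\cal C}_\a$ is equivalent to the category of diagrams of finite-dimensional spaces
$$
H_+\ \overset{s}{\underset{p_1,\dots,p_n}{\rightleftarrows}}\ H\
\overset{r}{\underset{q_1,\dots,q_n}{\rightleftarrows}}\ H_-,\qquad
p_is=rq_i=rs=p_iq_j=0,\quad sp_i=q_ir.
$$
For $n=1$ it has exactly ten indecomposable objects, five of which belong to the intermediate series. For $n\ge2$ it is wild.}
\medskip

Theorem 1.2 of [SX] asserts that all these indecomposable modules belong to the intermediate series. Thus it holds for $\a\notin\G$ but fails for $\a\in\G$. The simplest counterexample is $(\F[t^{\pm1}]\oplus\F\log t)/\F$, and three of the ten modules have weight spaces of dimension two.

We close with a word on the proofs, which do not use the Virasoro algebra. We expand the action in local operators indexed by pairs of points of $X$, and show by counting dimensions that a product of these with two freely movable indices vanishes. This lets us reconstruct the associative action. The passage to infinite matrices goes back to [KR]. For $\WW_{\infty,p}$, local operators, their commutation rules and a related dimension count appear in [CCLS]. To define the operators in our generality we need a different argument (Lemma 2.2). Theorem 1.2(i) is analogous to the theory of plain representations of finite-dimensional Lie algebras due to Baranov and Zalesskii [BZ].

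\sect{2. Structure of $\fg$}
We treat both types at once. In skew type put $\EE=\AA$. In linear type put $\EE=\AA\oplus\AA^{\rm op}$ and let $*$ exchange the summands. In this type, for Sections 2 and 3 only, we replace $X$ by its disjoint union with a second copy $\tau X$, where $\tau x+\b=\tau(x-\b)$ and $\tau x$ is regular when $x$ is. Functions supported on $\tau X$ act on $\AA$ by zero, and functions act on $\AA^{\rm op}$ by the second rule of (2.1) below.

In both types write $\bar f=f\circ\tau$ and $a^\flat=a-a^*$. Then $L$ is identified with $\EE^\flat$, condition (1.2) holds, and the associative modules are the restrictions of $\EE$-modules. Each $\EE_\b$ is a finitely generated $R$-module, and
$$
fa=af^\b,\qquad (fag)^*=\bar g a^*\bar f\qquad(a\in\EE_\b,\ f,g\in R), \eqno(2.1)
$$
$$
(kk')^\flat=[k,k'],\qquad [k,c]^\flat=[k,c^\flat]\qquad(k,k'\in L,\ c\in\EE). \eqno(2.2)
$$
Products of subspaces denote linear spans, and {\bf cofinite} means of finite codimension.

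For $z=x+\b$, let $\EE_{zx}$ be the completion of the right $R$-module $\EE_\b$ at $x$, and let $a_x\in\EE_{zx}$ be the image of $a\in\EE_\b$. By the Chinese remainder theorem, $\prod_x\EE_{x+\b,x}$ is the inverse limit of the $\EE_\b/\EE_\b\fa$ over the cofinite ideals $\fa\subset R$. The product and $*$ extend by continuity, and
$$
\EE_{zy}\EE_{yx}\subset\EE_{zx},\qquad \EE_{zy}\EE_{ux}=0\ \ (u\ne y),\qquad \EE_{zx}^*=\EE_{\tau x,\tau z}.
$$
Fix $0\neq\d\in\G$, a generator if $\G\cong\Z$. The sets $x+\Z\d$ are called {\bf lines}, and the sets $x\pm\Z_{\ge0}\d$ are called {\bf rays}.

\stat{Lemma 2.1} {\it {\rm(i)} The map $\tau$ preserves regularity. If $y$ is regular and $z,x$ lie in its orbit, then $\EE_{zy}\otimes_{\EE_{yy}}\EE_{yx}\to\EE_{zx}$ is bijective.

{\rm(ii)} There is a finite set $\Phi\subset\G$ such that every $x+\Phi$ contains a regular point. Each orbit has infinitely many regular points, and if $\G\not\cong\Z$ they meet infinitely many lines.

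{\rm(iii)} There is $m\ge1$ such that, for all regular $y,y'$, any $m$ consecutive terms of $(y+j\d,\,y'-j\d)_{j\in\Z}$ include a pair of regular points.}

\pf (i) It suffices to consider $\AA$. Identify the completed local rings along the orbit with one ring $\OO$. Then $\AA_{zx}=\OO^N\otimes_\OO Q_x$ consists of the matrices whose rows lie in $Q_x$, the completion at $x$ of the module of rows of $J$. If $y$ is regular, there are a row $q_0\in Q_y$ and a column $p_0\in\OO^N$ with $q_0p_0=1$. The map $pq\mapsto pq_0\otimes p_0q$ is then inverse to multiplication. Moreover, $p_0q_0$ is a nonzero idempotent of $\AA_{yy}$. If $y$ is singular, there is no such idempotent, since all entries lie in the maximal ideal. Hence regularity is preserved by $\tau$.

(ii) The singular set is closed, and its translates have empty intersection. So finitely many of them have empty intersection, which gives $\Phi$. The rest follows because $\G$ is infinite and $\Z\d$ has infinite index when $\G\not\cong\Z$.

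(iii) Let $Z\subset X\times X$ be the closed set of pairs with a singular entry, and let $\sigma(y,y')=(y+\d,y'-\d)$. The chain $Z_k=\bigcap_{0\le j<k}\sigma^{-j}Z$ stabilizes, so $\sigma Z_m\subset Z_m$ for some $m$. The chain $\sigma^kZ_m$ also stabilizes, so $\sigma Z_m=Z_m$. Thus a $\sigma$-orbit with $m$ consecutive points in $Z$ lies in $Z$. \qed

\stat{Lemma 2.2} {\it Let $\b=\mu+\nu\ne0$ and let $K\subset R$ be a cofinite subspace. There is a cofinite ideal $\fa_K$ such that
$$
a\,\fa_K\,b\subset(aK)^\flat L_\nu\qquad\mbox{for all }a\in\EE_\mu,\ b\in\EE_\nu.
$$
The ideal $\fa_R$ does not vanish at $y$ if the four points $y$, $\tau(y+\mu)$, $\tau(y-\nu)$, $y-\b$ are distinct.}

\pf Put $\theta y=\tau(y+\mu)$ and $\eta y=\tau(y-\nu)$. These are involutions, and $\theta\eta y=y-\b$. Define an $\F$-linear map on $R^4$ by
$$
\Lambda(f_1,f_2,f_3,f_4)=af_1b-a^*f_2b-a(f_3\circ\eta)b^*+a^*(f_4\circ\eta)b^*.
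$$
For $r\in R$ put $w_r=(r,\ r\circ\theta,\ r\circ\eta,\ r\circ\theta\eta)$. By (2.1),
$$(ar)^\flat(sb)^\flat=\Lambda(sw_r)\qquad(r,s\in R).$$
Let $P\subset R^4$ be the $R$-submodule generated by the $w_r$ with $r\in K$, and let $\fa_K$ be the annihilator of $R^4/P$. For $f\in\fa_K$ we have
$$afb=\Lambda(f,0,0,0)\in\Lambda(P)\subset(aK)^\flat L_\nu.$$

By Nakayama's lemma, $\fa_K$ vanishes at $y$ exactly when the evaluations at $y,\theta y,\eta y,y-\b$ are linearly dependent on $K$. This proves the last assertion. We have $y\ne y-\b$ and $\eta y=\theta y+\b\neq\theta y$, so by (1.2) the four points are distinct for all but finitely many $y$. If $\fa_K$ had infinitely many zeros, we could therefore choose infinitely many disjoint quadruples of distinct points, each supporting a nonzero functional which vanishes on $K$. These functionals would be linearly independent, although $K$ is cofinite. So $\fa_K$ has finitely many zeros, and is cofinite. \qed

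\stat{Lemma 2.3} {\it {\rm(i)} Let $\b\ne0$. Let $\Sigma=\G\setminus\{0,\b\}$ or, if $\G=\Z$, let $\Sigma$ be $[k,\infty)$ or $(-\infty,-k]$ with $k>|\b|$. Then, for some finite $\Sigma_0\subset\Sigma$,
$$
\EE_\b=\sum_{\nu\in\Sigma_0}L_{\b-\nu}L_\nu,\qquad L_\b=\sum_{\nu\in\Sigma_0}[L_{\b-\nu},L_\nu].
$$
Also $\EE_0=\sum_{\nu\ne0}\EE_{-\nu}\EE_\nu$.

{\rm(ii)} The algebra $[L,L]$ is perfect and equals $[\EE,\EE]^\flat$. We have $\fg_\b=L_\b$ for $\b\ne0$, and these spaces generate both the Lie algebra $\fg$ and the associative algebra $\EE$.}

\pf (i) Let $\fa(\nu)$ be the ideal $\fa_R$ of Lemma 2.2 for the pair $(\b-\nu,\nu)$. Given $x$, put $z=x+\b$. By Lemma 2.1 there is $\nu\in\Sigma$ such that $y=x+\nu$ is regular and $y,y-\b\notin\{\tau x,\tau z\}$. Then $\fa(\nu)$ does not vanish at $y$. So the completion at $x$ of the submodule $\EE_{\b-\nu}\fa(\nu)\EE_\nu\subset L_{\b-\nu}L_\nu$ is $\EE_{zy}\EE_{yx}=\EE_{zx}$. Hence these submodules sum to $\EE_\b$, and finitely many of them suffice. Applying $\flat$ gives the second formula, by (2.2). The formula for $\EE_0$ is checked on completions in the same way.

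(ii) By (i), the $L_\b$ with $\b\neq0$ generate $\EE$, and the Lie algebra $L'$ which they generate is perfect. The identity $[ab,c]=[a,bc]+[b,ca]$ gives $[\EE,\EE]=\sum_{\b\ne0}[L_\b,\EE]$. By (2.2), $[\EE,\EE]^\flat\subset L'$. Since $L'\subset[L,L]\subset[\EE,\EE]^\flat$, the three spaces coincide. Finally, the subalgebra of $\fg$ generated by the nonzero degrees maps onto $L'$, so it contains $[\fg,\fg]=\fg$. \qed

Since no orbit is singular, the two-sided ideal $\AA\BB$ is all of $\BB$. We fix a decomposition
$$
1=\sum_i a_ib_i,\qquad a_i\in\AA,\ b_i\in\BB\ \mbox{ homogeneous of opposite degrees.} \eqno(2.3)
$$

\stat{Lemma 2.4} {\it In the Weyl case, $[L,L]=L$, and every degree-preserving anti-involution of $\AA$ satisfies $(1.2)$.}

\pf Let $*$ be such an anti-involution. No nonzero $c\in J$ satisfies $cJ=0$, so none satisfies $Jc=0$. Hence the rows of $J$ have rank $N$. So $I=J\cap R$ is nonzero and is the centre of $J$. The automorphism $*$ of $I$ extends to an involution $f\mapsto\bar f$ of the fraction field of $R$. It preserves $R=\{f\,|\,fI\subset I\}$, and thus defines $\tau$. For $0\ne p\in I$ we have $(fa)^*\bar p=(pfa)^*=a^*\bar f\bar p$, whence $(fa)^*=a^*\bar f$. Applying $*$ to $fa=af^\b$ gives $\tau(x+\b)=\tau x-\b$. As $\G$ is Zariski dense, $\tau x=\tau(0)-x$, and (1.2) follows.

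By Lemma 2.3(ii) it remains to show that $[\AA,\AA]=\AA$. The formulas $[D_i,t^\b f]=\b_it^\b f$ and $[t^{-\b}f,t^\b]=f^\b-f$ show that $[\BB,\BB]=\BB$. Define $T:\BB\to\AA$ by $T(b)=\sum_ib_iba_i$. Modulo $[\AA,\AA]$ we have $T(a)\equiv a$ for $a\in\AA$, and
$$T(bc)=\sum_{i,j}(b_iba_j)(b_jca_i)\equiv T(cb)\qquad(b,c\in\BB).$$
Hence $\AA\equiv T([\BB,\BB])\equiv0$. \qed

\sect{3. Quasifinite $\fg$-modules}
In this section we prove Theorem 1.2. Let $V$ be a quasifinite $\fg$-module.

\stat{Lemma 3.1} {\it For $\b\ne0$ and $\g\in\G$, there is a cofinite ideal $\fa$ such that $(\EE_\b\fa)^\flat V_\g=0$.}

\pf By Lemma 2.3, the right $R$-module $\EE_\b$ is generated by finitely many products $ab$ with $a\in\EE_\mu$, $b\in\EE_\nu$ and $\mu,\nu\ne0$. For each of them, the subspace
$$K=\{r\in R\,|\,(ar)^\flat(V_\g+V_{\g+\nu})=0\}$$
is cofinite. By Lemma 2.2 and (2.2), $(ab\,\fa_K^\nu)^\flat=(a\fa_Kb)^\flat$ lies in $[(aK)^\flat,L_\nu]$, which kills $V_\g$. Take for $\fa$ the intersection of the ideals $\fa_K^\nu$. \qed

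Thus, for $\b\ne0$, the map sending $a\in\EE_\b$ to the operator $a^\flat$ on $V$ extends by continuity to a map $c\mapsto\la c\ra$ on $\prod_x\EE_{x+\b,x}$. For fixed $\b$ and $\g$, all but finitely many $\la\EE_{x+\b,x}\ra$ kill $V_\g$. We have
$$
a^\flat v=\sum_x\la a_x\ra v,\qquad \la c^*\ra=-\la c\ra,\qquad
[\la c\ra,\la d\ra]=\la[c-c^*,d]\ra. \eqno(3.1)
$$
The last formula follows from (2.2) by continuity, provided that the degrees of $c$ and $d$ have nonzero sum.

If $u$ and $\tau u'$ are distinct points of one orbit, put
$$G(u,u')=\la\EE_{u,\tau u'}\ra=G(u',u),$$
and call $u,u'$ the {\bf indices} of this space of operators. Adding $\b$ to either index adds $\b$ to the degree. Two points $u,w$ are {\bf unrelated} if $w\notin\{u,\tau u\}$.

\stat{Lemma 3.2} {\it {\rm(i)} Let $z,y,x$ be distinct points of an orbit, with $\tau y\ne z,x$. Then $[\la c\ra,\la d\ra]=\la cd\ra$ for $c\in\EE_{zy}$, $d\in\EE_{yx}$. If $y$ is regular, these brackets span $\la\EE_{zx}\ra$.

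{\rm(ii)} $G(u,u')$ commutes with $G(w,w')$ if $w,w'\notin\{\tau u,\tau u'\}$.}

\pf In (i) we have $dc=c^*d=dc^*=0$, so (3.1) and Lemma 2.1(i) apply. In (ii), all four products in $[c-c^*,d]$ vanish, which settles the case of nonzero total degree. If the total degree is zero, we argue as in [CCLS, Lemma 4.2]. Choose a regular $y$ in the orbit of $u$, unrelated to $u,u',w,w'$. By (i), $G(u,u')=[G(u,\tau y),G(y,u')]$, and both factors commute with $G(w,w')$ by the previous case. \qed

In what follows $P$ denotes a product of one or two spaces $G(\cdot,\cdot)$. An index of $P$ is {\bf isolated} if it is regular and unrelated to all other indices of $P$.

\stat{Lemma 3.3} {\it Let $y_0,y'_0$ be two isolated indices of $P$, and let $P(y,y')$ be the product with these replaced by $y,y'$. Let $y_1,\dots,y_k$ and $y'_1,\dots,y'_k$ be regular points in the orbits of $y_0$ and $y'_0$ respectively. Suppose that these $2k$ points are unrelated to each other and to all indices of $P$, and that
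$$\la\EE_{y_ry_s}\ra V_\g=\la\EE_{y'_ry'_s}\ra V_\g=0\qquad(0\le r\ne s\le k).$$
If $PV_\g\ne0$, then $\dim\sum_{r=1}^kP(y_r,y'_r)V_\g\ge k$.}

\pf Put $U_{rs}=P(y_r,y'_s)V_\g$. Commute the operators below to the right by Lemma 3.2 until they reach $V_\g$, which they kill. For $r,q\ge1$ with $q\neq r$, this gives
$$
\la\EE_{y_0y_r}\ra U_{rr}=U_{0r},\qquad \la\EE_{y'_0y'_r}\ra U_{0r}=U_{00},\qquad \la\EE_{y_0y_r}\ra U_{qq}=0.
$$
Since $U_{00}\ne0$, we get $U_{0r}\neq0$. Hence no $U_{rr}$ lies in the sum of the others. \qed

Let $m$ be as in Lemma 2.1(iii). For $\g\in\G$ choose a finite $\tau$-stable set $T_\g\subset X$ which contains every $y$ with $\tau y\in\{y,y\pm\d\}$, and every $y$ with $\la\EE_{y,y+j\d}\ra V_\g\ne0$ for some $0<|j|\le2m$.

A ray missing $T_\g$ is disjoint from its image under $\tau$. Indeed, if it contained $y$ and $\tau y=y+k\d$, it would contain $y+\lfloor k/2\rfloor\d\in T_\g$. Successive regular points on the ray are at most $m$ steps apart. So Lemma 3.2(i) and induction give
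$$
\la\EE_{yy'}\ra V_\g=0\quad\mbox{for distinct regular $y,y'$ on a ray missing $T_\g$.} \eqno(3.2)
$$
With $\g$ fixed, call a regular point $y$ {\bf upper} if $y+\Z_{\ge0}\d$ misses $T_\g$, and {\bf lower} if $y-\Z_{\ge0}\d$ misses $T_\g$. All but finitely many regular points are upper or lower.

\stat{Lemma 3.4} {\it Let $y,y'$ be two isolated indices of $P$, with $y$ upper and $y'$ lower. Then $PV_\g=0$.}

\pf By Lemma 2.1(iii), there are infinitely many $j>0$ for which $y+j\d$ and $y'-j\d$ are both regular. Choose $j_1<j_2<\cdots$ among them so that the points $y_r=y+j_r\d$ and $y'_r=y'-j_r\d$ are unrelated to each other and to the indices of $P$. This is possible because $y_r\ne\tau y'_r$ follows from $y\neq\tau y'$, and every other condition excludes only finitely many values of $j_r$. By (3.2), Lemma 3.3 applies for every $k$. All the spaces $P(y_r,y'_r)V_\g$ lie in one homogeneous component, which is finite-dimensional. Hence $PV_\g=0$. \qed

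Borrowing a term from [DPS], we say that $V$ satisfies the {\bf large annihilator condition} if for each $\g$ there is a finite $\tau$-stable set $S_\g$ such that
$$
G(y,y')V_\g=0\quad\mbox{for unrelated regular }y,y'\notin S_\g, \eqno(3.3)
$$
whenever $G(y,y')$ is defined.

\stat{Lemma 3.5} {\it If $\G\not\cong\Z$, or if $V$ is uniformly bounded, then $V$ satisfies the large annihilator condition. If $\G=\Z$, then $V/(V^++V^-)$ satisfies it.}

\pf By Lemma 3.4 we need only consider $G(y,y')V_\g$ when $y,y'$ are unrelated and both lower or both upper. Replacing $\d$ by $-\d$ if necessary, we may assume that both are lower.

{\it Case 1: $\G\not\cong\Z$.} By Lemma 2.1(ii), the orbit of $y$ contains a regular point $w$, unrelated to $y$ and $y'$, whose line misses $T_\g$. Both $w$ and $\tau w$ are upper. So $G(y,y')=[G(y,\tau w),G(w,y')]$ kills $V_\g$ by Lemma 3.4.

{\it Case 2: $V$ is uniformly bounded.} Take $K$ large, with $y'-K\d$ regular and $y\ne\tau y'+K\d$. For at least $\lfloor K/m\rfloor$ values $0<j\le K$, the points $y-j\d$ and $y'-(K-j)\d$ are both regular. They are unrelated to each other for all but at most one $j$. Any given point is related to one of them for at most four values of $j$. So, given $k$, for $K$ large we can select $k$ of these pairs which satisfy the hypotheses of Lemma 3.3, by (3.2). They all give the same degree. Taking $k>\max_\b\dim V_\b$ shows that $G(y,y')V_\g=0$.

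{\it Case 3: $\G=\Z$ and $V$ is arbitrary.} Take $\d=1$. Let $U=G(y,y')V_\g$, which lies in some $V_{\g'}$. We show that $U\subset V^+$. Put
$$T=T_\g\cup T_{\g'}\cup\{y,y',\tau y,\tau y'\},$$
and let $k>0$ exceed every difference between two points of $T$ in one orbit. By (3.1) it suffices to prove that $G(u,u')U=0$ whenever $u=\tau u'+k$.

As $T$ is $\tau$-stable, the choice of $k$ shows that one of the rays $u+\Z_{\ge0}$ and $u'+\Z_{\ge0}$ misses $T$. By symmetry, assume that it is the first. Choose a regular point $w=u+j\ne u'$ with $1\le j\le2m$. Then $w\ne\tau u'$ since $k+j>0$, and $w\neq\tau u$ since the ray is disjoint from its image. So Lemma 3.2(i) gives
$$G(u,u')=[\la\EE_{uw}\ra,G(w,u')].$$
Since $u\notin T_{\g'}$, we have $\la\EE_{uw}\ra U=0$. In the product $G(w,u')G(y,y')$ the index $w$ is upper and isolated. At least one of the lower indices $y,y'$ is unrelated to $u'$, and hence isolated. By Lemma 3.4, $G(w,u')U=0$. Therefore $G(u,u')U=0$. \qed

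\stat{Lemma 3.6} {\it If $V$ satisfies the large annihilator condition, then $V$ is associative.}

\pf The proof of Lemma 3.4, with (3.3) in place of (3.2) and with $y_r,y'_r$ chosen outside $S_\g$, shows that
$$
PV_\g=0\quad\mbox{if $P$ has two isolated indices outside $S_\g$.} \eqno(3.4)
$$
Given finitely many points and degrees $\g$, call auxiliary points {\bf generic} if they are regular, lie outside the corresponding sets $S_\g$, and are unrelated to each other and to the given points. Every orbit contains as many generic points as we wish.

{\it Step 1: the local action.} Let $v\in V_\g$, and let $z,x$ be points of one orbit, possibly equal. Take generic $y,y'$ in this orbit, and let $a\in\EE_{zy}$, $c\in\EE_{yy'}$, $b\in\EE_{y'x}$. By (3.3) and (3.4), $\la c\ra v=0$ and $\la a\ra\la b\ra v=0$. So Lemma 3.2(i) gives
$$
\la c\ra\la b\ra v=\la cb\ra v,\qquad
\la ac\ra\la b\ra v=\la a\ra\la c\ra\la b\ra v=\la a\ra\la cb\ra v. \eqno(3.5)
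$$
Since $\EE_{yy}=\EE_{yy'}\EE_{y'y}$, two applications of (3.5) show that the pairing $(a,b)\mapsto\la a\ra\la b\ra v$ on $\EE_{zy}\times\EE_{yx}$ is $\EE_{yy}$-balanced. By Lemma 2.1(i) we may define $\phi$ on $\EE_{zx}$ by
$$
\phi(ab)v=\la a\ra\la b\ra v\qquad(a\in\EE_{zy},\ b\in\EE_{yx},\ y\mbox{ generic}).
$$
By (3.5), two unrelated generic points give the same map. Comparing with a third point, so do any two generic points. If $z\ne x$, then
$$\la ab\ra v=\la a\ra\la b\ra v-\la b^*\ra\la a^*\ra v,$$
and hence
$$
\la c\ra=\phi(c)-\phi(c^*)\qquad(c\in\EE_{zx},\ z\ne x). \eqno(3.6)
$$

{\it Step 2: multiplicativity.} Let $a\in\EE_{zy}$, $b\in\EE_{yx}$, $a'\in\EE_{z'y'}$ and $b'\in\EE_{y'x'}$. Here $y,y'$ are generic for $z,x,z',x'$ and for the degrees of $v$ and $\phi(a'b')v$. By (3.4), $\la b\ra\la b'\ra v=0$. Hence
$$
\phi(ab)\phi(a'b')v=\la a\ra[\la b\ra,\la a'\ra]\la b'\ra v.
$$
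If $x\ne z'$, this vanishes by Lemma 3.2(ii). If $x=z'$, then by Lemma 3.2(i) and (3.5) it equals
$$\la a\ra\la ba'\ra\la b'\ra v=\la a\ra\la ba'b'\ra v=\phi(aba'b')v.$$
So $\phi$ is a representation of the algebra $\bigoplus\EE_{zx}$.

{\it Step 3: the global action.} Fix $\g$. We claim that only finitely many $x$ satisfy $\phi(\EE_{zx})V_\g\ne0$ for some $z$. Otherwise there is $\nu\in\Phi$ such that $y=x+\nu$ is regular for infinitely many of these $x$. For such $x$, the space $U_x=\phi(\EE_{yx})V_\g\subset V_{\g+\nu}$ is nonzero, since $\EE_{zx}=\EE_{zy}\EE_{yx}$. Moreover $\phi(\EE_{yy})U_x=U_x$, while $\phi(\EE_{yy})$ kills $U_{x'}$ for $x'\neq x$. This contradicts $\dim V_{\g+\nu}<\infty$.

We may therefore put $\phi(a)v=\sum_x\phi(a_x)v$ for homogeneous $a\in\EE$. By Step 2 this makes $V$ an $\EE$-module. By (3.1) and (3.6), every $k\in L_\b$ with $\b\neq0$ acts on $V$ as $\phi(k)$. These elements generate $\fg$, so the action of $\fg$ is the pullback of $\phi$. \qed

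The $L_\b$ with $\b\ne0$ generate $\EE$. Hence $\phi$ is unique, and $\fg$-submodules and $\fg$-homomorphisms of associative modules are $\EE$-submodules and $\EE$-homomorphisms. Together with Lemmas 3.5 and 3.6, this proves Theorem 1.2(i).

For the rest of this section let $\G=\Z$. The next proof is the standard one (cf.~[M] and [SX, Lemma 2.2]).

\stat{Lemma 3.7} {\it A vector $v\in V^+$ generates a submodule $U$ whose degrees are bounded above. The analogous statement holds for $V^-$.}

\pf We may assume that $v$ is homogeneous of degree $0$, and that $L_kv=0$ for $k\ge K$. By the PBW theorem,
$$
U_j=\sum_{0<i<K}L_iU_{j-i}\qquad(j>0). \eqno(3.7)
$$
So $U_{\ge0}$ is generated over $L_{>0}$ by $U_0+\dots+U_{K-1}$. This finite-dimensional subspace of $V^+$ is killed by $L_{\ge K'}$ for some $K'\ge K$. As $L_{\ge K'}$ is an ideal of $L_{>0}$, it kills $U_{\ge0}$. By Lemma 2.3 there is $K''$ such that
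$$L_i=\sum_{K'\le k\le K''}[L_{i-k},L_k]\qquad(0<i<K).$$
These $L_i$ therefore kill $U_{\ge K''}$, and (3.7) gives $U_j=0$ for $j\ge K''+K$. \qed

We can now finish the proof of Theorem 1.2(ii). The dual of an associative module is associative, with $a\in\EE$ acting as the transpose of $\phi(a^*)$. Put $W=V^\vee$ and
$$V^0=(W^++W^-)^\perp\cong\big(W/(W^++W^-)\big)^\vee.$$
By Lemmas 3.5 and 3.6, $V^0$ is associative. Note also that, by Lemma 2.3(i), $\EE$ kills $U^+$ and $U^-$ for any associative module $U$.

Let $U$ be any associative submodule of $V$, and suppose that $v^++u+v^-=0$ with $v^\pm\in V^\pm$ and $u\in U$. Applying the last remark to $(U+V^-)/V^-$ gives $\EE u\subset U\cap V^-=U^-$. Applying it to $U$ gives $\EE u=\EE^2u=0$. Then $v^+$ and $v^-$ are killed by $L_k$ for all large $|k|$, and hence by $\fg$, by Lemma 2.3. Taking $U=V^0$ shows that the kernel is trivial.

The cokernel is a quotient of $V/(V^++V^-)$, so it is associative. Its dual is an associative submodule of $W$ contained in $(V^0)^\perp=W^++W^-$. The previous paragraph, applied to $W$, shows that this dual is trivial. This completes the proof of Theorem 1.2.

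For completeness we record the criterion of Kac and Radul [KR] in our setting.

\stat{Lemma 3.8} {\it Let $H$ be a finite-dimensional irreducible $\fg_0$-module, and let $U$ be the irreducible highest weight module with top component $U_0=H$. Then $U$ is quasifinite if and only if for every $k>0$ there is a cofinite ideal $\fa$ with $[\fg_k,(\EE_{-k}\fa)^\flat]H=0$.}

\pf Necessity follows from Lemma 3.1. Conversely, call a subspace of $L_\b$ open if it contains $(\EE_\b\fa)^\flat$ for some cofinite ideal $\fa$. By (2.1) and (2.2), if $O\subset L_{\mu+\nu}$ is open, then so is $\{c\in L_\nu\,|\,[L_\mu,c]\subset O\}$. By induction on $k$, some open subspace of $L_{-k}$ maps $H$ to vectors killed by $\fg_{>0}$, and these vectors vanish by irreducibility. Since $U_{-d}=\sum_{0<j\le d}L_{-j}U_{j-d}$, induction on $d$ now shows that $U_{-d}$ is finite-dimensional and is killed by an open subspace of each $L_{-k}$, $k>0$. \qed

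\sect{4. Quasifinite $\AA$-modules}
We return to the original $X$ and $R$. Unital graded $\BB$-modules are the modules $\BB\otimes_{\BB_0}M_0$. So the quasifinite ones correspond to the finite-dimensional $\Mat_N(R)$-modules, and the irreducible quasifinite ones are the $M(x)$. The following description of $\AA$-modules is a gluing construction of a familiar kind (cf.~[MV]).

\stat{Lemma 4.1} {\it The category of quasifinite left $\AA$-modules is equivalent to the category of diagrams
$$
M\stackrel{\iota}{\longrightarrow}V\stackrel{\pi}{\longrightarrow}\Hom_\BB(\AA,M),\qquad \pi(\iota w)(a)=aw\quad(w\in M,\ a\in\AA).
$$
Here $M$ is a quasifinite unital $\BB$-module, $V$ is a graded space with finite-dimensional components, and $\iota,\pi$ are linear maps of degree $0$. The action is $av=\iota(\pi(v)(a))$. The kernel of $\iota$ contains no nonzero $\BB$-submodule, and
$${\rm im}\,\iota=\AA V,\qquad \ker\pi=\{v\,|\,\AA v=0\}.$$}

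\pf Given an $\AA$-module $V$, put $M=\AA\otimes_\AA V$, $\iota(a\otimes v)=av$ and $\pi(v)(a)=a\otimes v$. The $\BB$-module $M$ is unital and the stated identity holds. In any diagram, (2.3) gives
$$
w=\sum_i\pi(\iota(b_iw))(a_i)\qquad(w\in M). \eqno(4.1)
$$
So $w\mapsto(\iota(b_iw))_i$ is injective. This shows that $\AA\otimes_\AA V$ is quasifinite, and that $\ker\iota$ contains no nonzero $\BB$-submodule.

Conversely, given a diagram, the formula for $av$ yields $\pi(bv)(a)=a\pi(v)(b)=\pi(v)(ab)$ for $a,b\in\AA$. Hence it defines an $\AA$-module, and $a\otimes v\mapsto\pi(v)(a)$ is a $\BB$-homomorphism $\AA\otimes_\AA V\to M$. By (2.3) and (4.1), its inverse is $w\mapsto\sum_ia_i\otimes\iota(b_iw)$. Both constructions are functorial.

Finally, ${\rm im}\,\iota=\AA V$ follows from $M\cong\AA\otimes_\AA V$. If $\AA v=0$, then $\pi(v)(\AA)$ is a $\BB$-submodule of $\ker\iota$, so $\pi(v)=0$. The converse is clear. \qed

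In skew type this describes all quasifinite associative modules. In linear type, the transpose of $\phi_-$ makes $V^\vee$ a left $\AA$-module. So an associative module is given by a diagram $(M,\iota,\pi)$ for $V$ and a diagram $(M',\iota',\pi')$ for $V^\vee$. By Lemma 4.1, condition (1.3) becomes
$$
(\iota')^\vee\iota=0,\qquad \pi(\pi')^\vee=0. \eqno(4.2)
$$

We now prove Theorem 1.1. If a homogeneous $w\in M(x)$ has $\AA w\ne0$, then $\AA w$ is a nonzero $\BB$-submodule, so it equals $M(x)$. Thus $\ol M(x)$ is the unique irreducible quotient of the $\AA$-module $M(x)$. By Lemma 2.3(ii) it is irreducible over $\fg$. Its diagram has $M=M(x)$, which determines $x$. Together with the uniqueness of $\phi_\pm$, this proves the last assertion of the theorem.

Let $V$ be an irreducible quasifinite module. If $\G=\Z$ and $V^+$ or $V^-$ is nonzero, then $V$ is a highest or lowest weight module by Lemma 3.7. In all other cases $V$ is associative by Lemmas 3.5 and 3.6. In linear type, $\phi_+(\AA)V$ is a submodule killed by $\phi_-(\AA)$, so $\phi_+=0$ or $\phi_-=0$. After dualizing if necessary, $V$ is therefore an irreducible left $\AA$-module. If it is not trivial, then $M\ne0$, so $M$ contains some $M(x)$. By Lemma 4.1, $\iota(M(x))\neq0$. Hence $\iota(M(x))=V$ and $V\cong\ol M(x)$. This completes the proof of Theorem 1.1.

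\sect{5. Quasifinite $\WW(\G,n)^{(1)}$-modules}
It remains to prove Theorem 1.3. Here $N=1$ and $J=(D_1,\dots,D_n)$. By Theorem 1.2, a module $V\in{\cal C}_\a$ is given by two diagrams satisfying (4.2).

The operator equal to $D_i-\a_i-\b_i$ on $M_\b$ is a $\BB$-endomorphism of $M$. Since $\iota$ is a $\fg$-homomorphism, the image of this operator lies in $\ker\iota$, and so it is zero. Thus $M=M(\a)\otimes H_+$ for a finite-dimensional space $H_+$. In the same way, $M'=M(-\a)\otimes H_-^*$. The component of degree $\b$ of $\Hom_\BB(\AA,M)$ is $\Hom_R(J,M_\b)$.

Suppose that $\a+\b\ne0$. Then $\pi\iota$ and $(\iota')^\vee(\pi')^\vee$ are bijective in degree $\b$. By (4.2), $V_\b$ is the direct sum of $H_+$, $H_-$ and the intersection of the kernels of $\pi$ and $(\iota')^\vee$. This intersection is killed by all $D_i$, so it is zero. Hence $V_\b=H_+\oplus H_-$, and the four maps are the inclusions and projections. This proves (i).

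Suppose that $\a+\b=0$, and put $H=V_\b$. Then $\Hom_R(J,M_\b)=H_+^n$, by evaluation at $D_1,\dots,D_n$. In this degree write
$$s=\iota,\qquad (p_i)=\pi,\qquad (q_i)=(\pi')^\vee,\qquad r=(\iota')^\vee.$$
The identities of Lemma 4.1 read $p_is=0$ and $rq_i=0$, while (4.2) reads $rs=0$ and $p_iq_j=0$. The element $D_i$ acts on $H$ as $sp_i-q_ir$, and this must vanish. Conversely, any maps satisfying these relations define an object of ${\cal C}_\a$. Morphisms correspond by Lemma 4.1, so we obtain the equivalence in (ii).

If $n\ge2$, the diagrams with $s=0$, all $q_i=0$, and $p_i=0$ for $i>2$ are the representations of the quiver $\bullet\leftleftarrows\bullet\rightarrow\bullet$. This quiver is neither Dynkin nor extended Dynkin, so it is wild.

Let $n=1$, and write $p=p_1$, $q=q_1$. If $sp\ne0$, choose $v\in H$ and $\lambda\in H^*$ with $\lambda(spv)=1$. The vectors $v,pv,rv,spv$ span a four-dimensional subdiagram, which is indecomposable because it is spanned by the images of $v$ and has the simple socle $\F spv$. It has the complement
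$$(\ker\lambda s,\ \ \ker\lambda\cap\ker\lambda sp,\ \ \ker\lambda q).$$
So exactly one indecomposable object has $sp\neq0$.

If $sp=0$, all compositions of two arrows vanish. The separated quiver of the resulting algebra with radical square zero consists of two quivers of type $A_3$. By [ARS, X.2], the indecomposable objects are then the three simple ones and six others. These six have spaces of dimension at most one, and their sets of nonzero arrows are
$$
\{s\},\quad\{r\},\quad\{p\},\quad\{q\},\quad\{p,r\},\quad\{s,q\}.
$$
This gives ten objects in all. The sets $\{s\}$ and $\{r\}$ correspond to $M(\a)$ and $M(-\a)^\vee$. These two modules and the three simple ones are the only indecomposable objects which belong to the intermediate series. This completes the proof of Theorem 1.3.

\bigskip
\centerline{\bf References}
{\small\parskip4pt
\rf [AFMO] H.~Awata, M.~Fukuma, Y.~Matsuo and S.~Odake, Subalgebras of $W_{1+\infty}$ and their quasifinite representations, {\it J.~Phys.~A} {\bf28} (1995), 105--112.
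\rf [ARS] M.~Auslander, I.~Reiten and S.~Smal\o, {\it Representation Theory of Artin Algebras}, Cambridge University Press, 1995.
\rf [BKLY] C.~Boyallian, V.~Kac, J.~Liberati and C.~Yan, Quasifinite highest weight modules over the Lie algebra of matrix differential operators on the circle, {\it J.~Math.~Phys.} {\bf39} (1998), 2910--2928.
\rf [BL] C.~Boyallian and J.~Liberati, Classical Lie subalgebras of the Lie algebra of matrix differential operators on the circle, {\it J.~Math.~Phys.} {\bf42} (2001), 3735--3753.
\rf [BZ] A.~Baranov and A.~Zalesskii, Plain representations of Lie algebras, {\it J.~London Math.~Soc.} {\bf63} (2001), 571--591.
\rf [CCLS] H.~Chen, Y.~Chen, Y.~Liu and Y.~Su, Quasifinite modules for polynomial ideals of differential operators on the circle, arXiv:2612.17095.
\rf [DPS] E.~Dan-Cohen, I.~Penkov and V.~Serganova, A Koszul category of representations of finitary Lie algebras, {\it Adv.~Math.} {\bf289} (2016), 250--278.
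\rf [GL] J.~Garc\'\i a and J.~Liberati, Quasifinite representations of classical Lie subalgebras of $W_{\infty,p}$, arXiv:1207.1151.
\rf [KL] V.~Kac and J.~Liberati, Unitary quasi-finite representations of $W_\infty$, {\it Lett.~Math.~Phys.} {\bf53} (2000), 11--27.
\rf [KR] V.~Kac and A.~Radul, Quasifinite highest weight modules over the Lie algebra of differential operators on the circle, {\it Comm.~Math.~Phys.} {\bf157} (1993), 429--457.
\rf [KWY] V.~Kac, W.~Wang and C.~Yan, Quasifinite representations of classical Lie subalgebras of $\WW_{1+\infty}$, {\it Adv.~Math.} {\bf139} (1998), 56--140.
\rf [M] O.~Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, {\it Invent.~Math.} {\bf107} (1992), 225--234.
\rf [MV] R.~MacPherson and K.~Vilonen, Elementary construction of perverse sheaves, {\it Invent.~Math.} {\bf84} (1986), 403--435.
\rf [S1] Y.~Su, Classification of quasifinite modules over the Lie algebras of Weyl type, {\it Adv.~Math.} {\bf174} (2003), 57--68.
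\rf [S2] Y.~Su, Classification of quasifinite modules over Lie algebras of matrix differential operators on the circle, {\it Proc.~Amer.~Math.~Soc.} {\bf133} (2005), 1949--1957.
\rf [SX] Y.~Su and B.~Xin, Classification of quasifinite $\WW_\infty$-modules, {\it Israel J.~Math.} {\bf151} (2006), 223--236; arXiv:math/0511523.
\par}

\end{document}
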